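\documentclass[conference,10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rach}{\mc{R}_{\mathrm{ach}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\title{The Rate Region of Coordination Using\\ Individually Shared Randomness Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A coordinator broadcasts a message to two processors and shares an independent, rate-limited source of randomness with each. The processors must output i.i.d.\ pairs from a given distribution. Kurri, Prabhakaran and Sarwate found the least communication rate when both sources are unlimited, and gave a single-letter inner bound on the full rate region. We determine the region when one of the sources is large. We then show that the inner bound is not tight in general, and that no computable characterization can replace it: no algorithm approximates the region to within one nat.
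\end{abstract}

\section{Introduction}

Two processors have to produce sequences $X^n$ and $Y^n$ whose joint law is close, in total variation, to that of $n$ independent draws from a p.m.f.\ $q(x,y)$. A coordinator helps by broadcasting a message of rate $R$. It also holds two independent random strings, of rates $R_1$ and $R_2$, and each processor knows one of them. The problem, posed by Kurri, Prabhakaran and Sarwate~\cite{KPS18}, is to describe the region $\mc R(q)$ of sufficient triplets $(R,R_1,R_2)$.

This is a strong coordination problem~\cite{CPC10}, related to Wyner's common information~\cite{Wyner} and to channel synthesis~\cite{Cuff}. In~\cite{KPS18} a single-letter inner bound was given and shown to be tight in three cases: both randomness rates are unlimited, both vanish, or $X=Y$. The journal version~\cite{KPS21} treats more processors, and Managoli and Prabhakaran~\cite{MP} give the coordinator an input. For the present problem both papers have the same inner bound as~\cite{KPS18}, and to our knowledge its tightness has remained open. Whether such problems always have a computable characterization is a question going back to K\"orner~\cite{Korner}. Capacity is uncomputable for channels with memory~\cite{EPG}, and exact solvability of network coding is undecidable~\cite{Li}. Agarwal~\cite{Agarwal} asked whether approximation can be impossible for memoryless networks. Recently Huang, Liu and Liu~\cite{HLL} showed, by methods different from ours, that Marton's inner bound for the broadcast channel is not tight.

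We first extend the main theorem of~\cite{KPS18} to the exact trade-off between $R$ and $R_1$ whenever $R_2\ge H(Y)$. It is then natural to ask for a formula valid at all rates. Our main result is that no computable one exists. We give a block scheme that beats the known inner bound, and a converse that matches it for a family of weakly correlated sources. For these sources the optimal rates encode a maximization over projection matrices of unbounded size, which is uncomputable by the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen~\cite{MIP}. The coordination problem itself is classical and memoryless, with three terminals and finite alphabets.

\section{Problem Definition}

\emph{Notation}: Logarithms are natural and rates are in nats. We write $q^n$ for the product p.m.f., $h(\cdot)$ for differential entropy, $h_2$ for binary entropy and $|\cdot|$ for the Euclidean norm. Matrices are real unless stated otherwise, and projections are orthogonal. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. For matrices of size $n$ or $rn$ we put $\tau=\frac1n\tr$ and $\|B\|_\tau=\|B\|_F/\sqrt n$. We often use the variational inequality
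\begin{equation}\label{eq:DV}
\E_\nu f\le D(\nu\|\nu')+\ln \E_{\nu'}e^{f}.
\end{equation}

\begin{defn}
In a \emph{simulation code} of length $n$ and rates $(R,R_1,R_2)$, the strings $W_1,W_2$ are independent and $W_i$ is uniform on $[1:e^{nR_i}]$. The coordinator draws $M\in[1:e^{nR}]$ from $p(m|w_1,w_2)$. The processors draw their outputs from $p(x^n|m,w_1)$ and $p(y^n|m,w_2)$.
\end{defn}

\begin{defn}
A triplet is \emph{achievable} for $q$ if there are codes with these rates such that $\|p_{X^nY^n}-q^n\|_{\mathrm{TV}}\to0$. The closure of the set of achievable triplets is $\mc R(q)$.
\end{defn}

Grouping symbols into blocks shows that $\mc R(q^m)=m\mc R(q)$. Let $\Rach(q)$ be the set of non-negative triplets that satisfy
\begin{equation}\label{eq:ach}
\begin{aligned}
R+R_i&\ge I(X,Y;U,U_i),\qquad i=1,2,\\
R&\ge I(U_1;U_2|U),\\
R+R_1+R_2&\ge I(U_1;U_2|U)+I(X,Y;U,U_1,U_2),\\
2R+R_1+R_2&\ge I(U_1;U_2|U)+I(X,Y;U)+I(X,Y;U,U_1,U_2),\\
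2R&\ge I(U_1;U_2|U)+I(X,Y;U)
\end{aligned}
\end{equation}
for some finite $U,U_1,U_2$ with $(X,Y)\sim q$ and $X-(U,U_1)-(U,U_2)-Y$. Theorem~1 of~\cite{KPS18,KPS21} states that $\Rach(q)\subseteq\mc R(q)$. Hence the $n$-letter extension $\Rach^{(n)}(q):=\frac1n\Rach(q^n)$ is also an inner bound.

\section{Results}

\begin{thm}[One large source of shared randomness]\label{thm:one}
Let $R_2\ge H(Y)$. A non-negative triplet $(R,R_1,R_2)$ is in $\mc R(q)$ if and only if
\[
R\ge\max\{I(X,Y;U),\,I(V;Y|U)\},\qquad R+R_1\ge I(X,Y;U,V)
\]
for some $p(u,v|x,y)$ with $X-(U,V)-Y$, $|\mc U|\le|\mc X||\mc Y|+2$ and $|\mc V|\le|\mc X||\mc Y|+1$.
\end{thm}

For $R_1\ge H(X)$ the choice $V=X$ is optimal, and we recover the rate $\min\max\{I(X,Y;U),I(X;Y|U)\}$ of~\cite[Theorem 2]{KPS18}. For $R_1=0$ we recover Wyner's common information. When both sources are limited, the inner bound can be improved.

\begin{thm}[No fixed extension of the inner bound is tight]\label{thm:gap}
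For every $n\ge1$ there is a p.m.f.\ $q$ such that $\mc R(q)$ is strictly larger than the closed convex hull of $\Rach^{(n)}(q)$.
\end{thm}

The case $n=1$, which concerns the bound of~\cite{KPS18} itself, does not use $\mathrm{MIP}^*=\mathrm{RE}$. The next theorem is our main result.

\begin{thm}[Uncomputability]\label{thm:main}
The set of rational instances $(q,R,R_s)$ with $(R,R_s,R_s)\notin\mc R(q)$ is not recursively enumerable.
\end{thm}

In other words, every algorithm that produces valid outer bounds misses some point outside the region, however long it runs.

\begin{cor}\label{cor}
\emph{(a)} No algorithm, given rational $(q,R,R_s)$, answers ``yes'' whenever $(R,R_s,R_s)\in\mc R(q)$ and ``no'' whenever $(R+1,R_s+1,R_s+1)\notin\mc R(q)$.

\emph{(b)} The region $\mc R(q)$ has no description, valid for all $q$, by finitely many auxiliary random variables with computable cardinality bounds and finitely many non-strict linear inequalities, with rational coefficients, among rates and entropies. Markov conditions are inequalities of this kind.
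\end{cor}

These statements also hold for the broadcast channel synthesis problem of~\cite{MP}, which contains ours as the case of a constant input. The alphabets in our construction are large, and in Theorem~\ref{thm:main} their size is unbounded. We make no claim about a fixed small alphabet, such as that of the doubly symmetric binary source.

\section{Discussion}\label{sec:disc}

This section explains the construction informally. Only the definition of $\omega_n$ and Example~\ref{ex} are used in the proofs.

Let each output symbol consist of $r$ finely quantized Gaussian coordinates and $r$ \emph{spikes}, which are binary coordinates of unit variance and tiny entropy. Let $X$ and $Y$ be nearly independent, with correlations of order $\rho$. The string $W_i$ pays for a description of the output of processor $i$. Spikes are almost free to describe. A description of the Gaussian part whose conditional mean has covariance $Q_i$ costs $-\frac12\ln\det(I-Q_i)$ nats. The message pays for correlating the two descriptions. To make $\E\sum_j\ip{X_j}{JY_j}=\rho t$, for a given matrix $J$, it needs about
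\[
\frac{\rho^2t^2}{2\tr\big((Q_1\oplus I)J(Q_2\oplus I)J\big)}\quad\text{nats}.
\]

In a single-letter scheme $Q_i$ is an $r\times r$ matrix. A block scheme can rotate the Gaussian coordinates across time, so $Q_i$ becomes an $r\times r$ array of $n\times n$ matrices, and these need not commute. We choose $J$ so that the best $Q_1=Q_2$ is close to $\frac12(P_1\oplus\dots\oplus P_r)$ for projections $P_j$. The remaining optimization is
\begin{equation}\label{eq:omega}
\omega_n:=\max\Big\{\sum_{j<k}w_{jk}\|P_j-P_k\|_\tau^2+\sum_j b_j\,\tau(P_j)\Big\},
\end{equation}
where the maximum is over $n\times n$ projections $P_1,\dots,P_r$. The rational weights $w_{jk}\ge0$ and $b_j$ can be prescribed freely.

\begin{exmp}\label{ex}
Take $r=3$, $w_{jk}=1$ and $b_j=0$. Then $\omega_1=2$, the largest cut of a triangle. Projections onto three lines of $\mathbb R^2$ at angles of $60^\circ$ have $\|P_j-P_k\|_\tau^2=\frac34$, so $\omega_2\ge\frac94$. This familiar gap gives Theorem~\ref{thm:gap} for $n=1$.
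\end{exmp}

For suitable weights, $\sup_n\omega_n$ detects whether a nonlocal game has a perfect entangled strategy. To transfer this to $\mc R(q)$ we need both the scheme and the converse to have error terms that do not depend on $n$.

\section{Proofs}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:one}}]
For achievability take $U_1=V$ and $U_2=Y$ in \eqref{eq:ach}. We have $I(X,Y;U,Y)=I(X,Y;U)+H(Y|U)$ and
\[
I(V;Y|U)+I(X,Y;U,V,Y)=I(X,Y;U,V)+H(Y|U).
\]
Since $R_2\ge H(Y|U)$, all constraints in \eqref{eq:ach} follow from the stated ones.

For the converse take codes for an achievable triplet. As in~\cite{KPS18}, independence of $W_1$ and $W_2$ gives
\begin{equation}\label{eq:key}
I(W_1;W_2|M)\le I(W_1;M,W_2)=I(W_1;M|W_2)\le nR.
\end{equation}
Let $T$ be uniform on $[1:n]$, $U=(M,X^{T-1},Y^{T-1},T)$ and $V=W_1$. The sequences $X^n,Y^n$ are independent given $(M,W_1)$, so $X_T-(U,V)-Y_T$. Also
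\[
nR\ge I(W_1,X^n;Y^n|M)\ge\sum_i I(W_1;Y_i|M,X^{i-1},Y^{i-1})=nI(V;Y_T|U).
\]
By continuity of entropy, $H(X^n,Y^n)=nH(X_T,Y_T)-o(n)$. The chain rule therefore gives
\begin{align*}
nR&\ge I(X^n,Y^n;M)=nI(X_T,Y_T;U)-o(n),\\
n(R+R_1)&\ge I(X^n,Y^n;M,W_1)=nI(X_T,Y_T;U,V)-o(n).
\end{align*}
Apply the support lemma~\cite[Appendix C]{EGK} to $U$, preserving $p(x,y)$, $H(X,Y|U)$, $I(V;Y|U)$ and $H(X,Y|U,V)$. Then apply it to $V$ for each $u$, preserving $p(x,y|u)$, $H(X|V,U=u)$ and $H(Y|V,U=u)$. Both steps keep the Markov chain, and they give the cardinality bounds. By compactness we can let $n\to\infty$, and the resulting set of rates is closed.
\end{proof}

The other theorems rest on one lemma about games and three propositions. We state these first.

\begin{lemma}\label{lem:game}
From a Turing machine one can compute weights $(w,b)$, an integer $v$ and a rational $\gamma_0>0$ with the following property. If the machine halts, then $\omega_n=v$ for some $n$. Otherwise $\omega_n\le v-\gamma_0$ for all $n$.
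\end{lemma}

\emph{A matrix problem.} Let $\Lambda$ and $A$ be positive definite $r\times r$ matrices. We identify a matrix $B$ of fixed size with $B\otimes I_n$. For an $rn\times rn$ matrix $0\preceq Q\prec I$, put
\[
\Psi(Q)=\tau\big(\tfrac12Q\Lambda Q\Lambda+AQ+\ln(I-Q)\big).
\]
Let $\Psi_n$ be the supremum of $\Psi$, and let $\Psi_n^\circ$ be its maximum over $Q\preceq\frac34I$. Both are non-negative, since $\Psi(0)=0$.

\begin{prop}\label{prop:matrix}
From $(w,b)$ and a rational $\gamma>0$ one can compute $\Lambda,A\succ0$ and $c>0$, as computable reals, such that for all $n$,
\[
c(\omega_n-\gamma)\le\Psi_n^\circ\le\Psi_n\le c(\omega_n+\gamma).
\]
\end{prop}

\emph{The sources.} Fix a rational $\varepsilon\in(0,1)$. Let $G$ be standard Gaussian in $\mathbb R^r$. Independently, let $S\in\mathbb R^r$ have i.i.d.\ coordinates, each a Bernoulli variable shifted and scaled to mean $0$ and variance $1$. Choose its rational parameter so small that $H(S)\le\varepsilon$. Quantize each coordinate of $G$ into equiprobable intervals, so finely that $\hat G=\E[G|\text{cell}]$ satisfies $\E|G-\hat G|^2\le\varepsilon^2$.

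Let $\mc X=\mc Y\subset\mathbb R^{2r}$ be the range of $(\hat G,S)$, and let $\mu$ be its p.m.f., which is rational. We regard $x^n$ as a vector in $\mathbb R^{rn}\oplus\mathbb R^{rn}$, with the Gaussian part first and the spike part second. Put
\[
J=\begin{pmatrix}\Lambda&A^{1/2}\\A^{1/2}&0\end{pmatrix}.
\]
Call $q$ \emph{$t$-close} if $\|q-\mu\times\mu\|_{\mathrm{TV}}\le t$. For $\rho>0$, the \emph{score} of a p.m.f.\ $q$ together with a triplet is
\[
\frac1\rho\,\E_q\ip{X}{JY}-\frac R{\rho^2}-R_1-R_2.
\]

\begin{prop}[Converse]\label{prop:conv}
Fix $J$, $\varepsilon$ and $C,\gamma>0$. For all sufficiently small $\rho$ and all $C\rho$-close $q$:

\emph{(a)} every triplet in $\mc R(q)$ has score at most $\sup_n\Psi_n+\gamma$;

\emph{(b)} for every $n$, every triplet in $\Rach^{(n)}(q)$ has score at most $\Psi_n+\gamma$.
\end{prop}

\begin{prop}[Achievability]\label{prop:ach}
One can compute an integer $C_0$ from $J$, and an integer $C_1$ from $(J,\varepsilon)$, with the following property. For every $n$ and every $\rho\le1/C_1$ there are a $C_0\rho$-close $q$ and a triplet $(R,R_s,R_s)\in\mc R(q)$ with score at least $\Psi_n^\circ-C_0\varepsilon-C_1\rho^{1/4}$.
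\end{prop}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gap}}]
There are weights with $\omega_{n'}>\omega_n$ for some $n'$. For $n=1$ this is Example~\ref{ex}. For general $n$, the number $\omega_n$ is computable from the weights, being the maximum of a polynomial on a compact algebraic set. If it always equalled $\sup_{n'}\omega_{n'}$, Lemma~\ref{lem:game} would decide the halting problem.

Apply Proposition~\ref{prop:matrix} with $6\gamma\le\omega_{n'}-\omega_n$. Choose $\varepsilon$ with $C_0\varepsilon\le c\gamma$, and then choose $\rho$ small. Proposition~\ref{prop:ach} gives a p.m.f.\ $q$ and a triplet in $\mc R(q)$ with score at least $c(\omega_{n'}-3\gamma)$. By Proposition~\ref{prop:conv}(b), the score is at most $c(\omega_n+2\gamma)$ on $\Rach^{(n)}(q)$. The score is affine in the rates, so this bound extends to the closed convex hull. Finally, $\mc R(q)$ contains that hull, since it is closed and, by time sharing, convex.
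\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We first note that achievable points can be moved to a grid. If $(R,R_1,R_2)\in\mc R(q)$ and $q'\ge(1-\beta)q$ pointwise, then
\begin{equation}\label{eq:over}
\big(R+h_2(\beta)+\beta\ln(|\mc X||\mc Y|),\,R_1,\,R_2\big)\in\mc R(q').
\end{equation}
Indeed, the coordinator marks each position independently with probability $\beta$, and draws a replacement pair for it from $(q'-(1-\beta)q)/\beta$. It sends the marks and the pairs, and the processors overwrite those positions. For any integer $N\ge|\mc X||\mc Y|/\beta$ there is such a $q'$ with denominator $N$, and it satisfies $\|q'-q\|_{\mathrm{TV}}\le\beta$.

Given a Turing machine, apply Lemma~\ref{lem:game}, and then Proposition~\ref{prop:matrix} with $\gamma=\gamma_0/10$. Compute $\varepsilon$ with $C_0\varepsilon\le c\gamma$. Consider $\rho=1/j$ for all integers $j$ beyond a computed threshold that ensures $\rho\le1/C_1$ and $C_1\rho^{1/4}\le c\gamma$. Call an instance $(q,R,R_s)$ \emph{feasible} if $(R,R_s,R_s)\in\mc R(q)$.

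If the machine halts, Proposition~\ref{prop:ach} gives for each $\rho$ a feasible instance that is $C_0\rho$-close and has score at least $c(v-3\gamma)$. Apply \eqref{eq:over} and round the rates up. This gives a feasible instance on a rational grid, with mesh computable from the machine and $\rho$, that is $2C_0\rho$-close and has score at least $c(v-4\gamma)$.

A lower bound on the score bounds the rates. So, whether or not the machine halts, we can compute a finite list $\mc L_\rho$ of $2C_0\rho$-close grid instances that contains all those with score at least $c(v-4\gamma)$ and none with score below $c(v-5\gamma)$. If the machine halts, every list contains a feasible instance. If it does not, Proposition~\ref{prop:conv}(a) shows that for small $\rho$ every feasible $2C_0\rho$-close instance has score at most $c(v-8\gamma)$.

Thus the machine runs forever if and only if some $\mc L_\rho$ consists entirely of infeasible instances. An enumeration of the infeasible instances would yield an enumeration of the non-halting machines, which is impossible.
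\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
(a) The region is closed and $\mc R(q^m)=m\mc R(q)$. Hence $(q,R,R_s)$ is infeasible if and only if the algorithm answers ``no'' on $(q^m,mR,mR_s)$ for some $m$. This contradicts Theorem~\ref{thm:main}.

(b) For an infeasible instance, the largest violation among the inequalities has a positive minimum over the compact set of auxiliary p.m.f.'s. Entropy has a computable modulus of continuity, so a search over finer and finer grids would certify this. Again Theorem~\ref{thm:main} is contradicted.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:game}}]
We use $\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP} in the following form; see also~\cite[Theorem 1.1]{BCV} for the form of the perfect strategy. From a Turing machine one can compute a two-player game with finitely many questions $s,t$ and answers $a,a'$. Let $\mc F$ be the set of losing tuples $(s,t,a,a')$ whose question pair has positive probability.
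\begin{itemize}
\item If the machine halts, there are finite-dimensional complex projections $P_{sa}$ with $\sum_aP_{sa}=I$ for all $s$, and $\tr(P_{sa}P_{ta'})=0$ on $\mc F$.
\item Otherwise every finite-dimensional entangled strategy loses with probability at least $\frac12$.
\end{itemize}
In the first case we may take the projections real, by doubling the dimension. In the second case, consider strategies that use a maximally entangled state. They show that $\sum_{\mc F}\tau(E_{sa}E_{ta'})\ge\frac12$ for all real $n\times n$ matrices $E_{sa}\succeq0$ with $\sum_aE_{sa}=I$.

We encode the game by orthogonality relations, in the spirit of~\cite{MSSV}. For arbitrary projections $P_{sa}$, put $T_s=\sum_aP_{sa}$ and
\[
\Delta=\sum_s\|T_s-I\|_\tau^2+\sum_{\mc F}\tau(P_{sa}P_{ta'}).
\]
Let $v$ be the number of questions, and index the pairs $(s,a)$ by $j$. After expansion, each $\tau(P_jP_k)$ with $j\ne k$ has a non-negative coefficient in $\Delta$. Since $2\tau(P_jP_k)=\tau(P_j)+\tau(P_k)-\|P_j-P_k\|_\tau^2$, the function $v-\Delta$ has the form \eqref{eq:omega}. We always have $\Delta\ge0$, and $\Delta=0$ is attained if the machine halts.

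Suppose it does not halt. Let $B_s=\max(T_s,I)^{-1/2}$, so that $\|B_s-I\|_\tau\le\sqrt\Delta$. Put $E_{sa}=B_sP_{sa}B_s$, and add the remainder $I-\min(T_s,I)$ to one answer. Then $\sum_aE_{sa}=I$ and $\|E_{sa}-P_{sa}\|_\tau\le3\sqrt\Delta$. Hence $\frac12\le\Delta+6|\mc F|\sqrt\Delta$, which forces $\Delta\ge\gamma_0:=(14|\mc F|+14)^{-2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:matrix}}]
Here the implied constants depend only on $(w,b)$ and can be computed from them. Let $\alpha>0$ be small and $L=\diag(1,\dots,r)$. Let $B$ be symmetric with zero diagonal and $B_{jk}=(k-j)\sqrt{w_{jk}}$ for $j<k$. Put
\[
N=-L^2+\alpha B+\alpha^2\diag(b),\qquad\Theta_n=\max_P\,\tau(PLPL+NP),
\]
where $P$ ranges over $rn\times rn$ projections.

\emph{Step 1: $\Theta_n=\alpha^2\omega_n+O(\alpha^3)$.} In terms of the $n\times n$ blocks of $P$, the identity $P^2=P$ gives
\begin{equation}\label{eq:blocks}
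\tau(PLPL+NP)=\sum_{j<k}\big[2\alpha B_{jk}\tau(P_{jk})-(k-j)^2\|P_{jk}\|_\tau^2\big]+\alpha^2\sum_jb_j\tau(P_{jj}).
\end{equation}
The maximum is non-negative, so a maximizer has $\|P_{jk}\|_\tau=O(\alpha)$ for $j\ne k$. Then $\tau(P_{jj}-P_{jj}^2)=O(\alpha^2)$. Rounding the eigenvalues of $P_{jj}$ gives a projection $P_j$ with $\|P_{jj}-P_j\|_\tau=O(\alpha)$.

Since $P_{jk}=\sum_lP_{jl}P_{lk}$, the matrix $P_{jk}-P_jP_{jk}-P_{jk}P_k$ has trace norm $O(\alpha^2n)$. Multiplying it by $I-P_j-P_k$ and taking the trace, we get
\[
\tau(P_{jk})=\tau\big((I-2P_k)(P_j-P_k)P_{jk}\big)+O(\alpha^2)\le\|P_j-P_k\|_\tau\|P_{jk}\|_\tau+O(\alpha^2).
\]
So the bracket in \eqref{eq:blocks} is at most $\alpha^2w_{jk}\|P_j-P_k\|_\tau^2+O(\alpha^3)$. This proves the upper bound.

For the lower bound, given $P_1,\dots,P_r$, let $K$ be antisymmetric with zero diagonal blocks and $K_{jk}=\frac{\sqrt{w_{jk}}}{k-j}(P_k-P_j)$ for $j<k$. The projection $P=e^{\alpha K}(\bigoplus_jP_j)e^{-\alpha K}$ satisfies, in operator norm,
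\[
P_{jj}=P_j+O(\alpha),\qquad P_{jk}=\alpha\tfrac{\sqrt{w_{jk}}}{k-j}(P_j+P_k-2P_jP_k)+O(\alpha^2).
\]
The matrix $P_j+P_k-2P_jP_k$ has normalized trace and squared $\tau$-norm both equal to $\|P_j-P_k\|_\tau^2$. Substitution in \eqref{eq:blocks} gives the lower bound.

\emph{Step 2.} Let $a=4\ln2-2>0$, $\lambda=\sqrt{4-2a}$ and $f(s)=\frac12\lambda^2s^2+as+\ln(1-s)$. Then $f(0)=f(\frac12)=f'(\frac12)=0$, $f''(\frac12)=-2a$, and $f'''\le-2$ on $[0,1)$. By the interpolation error formula,
\[
f(s)=-s(s-\tfrac12)^2g(s),
\]
where $g$ is smooth, $g\ge\frac13$ and $g(\frac12)=2a$. With $\delta=\alpha^3$, define
\[
\Lambda=\lambda I+\delta L,\qquad A=aI-\tfrac{\delta\lambda}2L+\tfrac{\delta^2}{2a}N.
\]
These are positive definite for small $\alpha$, and
\begin{equation}\label{eq:expand}
\Psi(Q)=\tau(f(Q))+\delta\lambda\,\tau\big(LQ(Q-\tfrac12I)\big)+\delta^2\tau\big(\tfrac12QLQL+\tfrac1{2a}NQ\big).
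\end{equation}

Suppose $\Psi(Q)\ge0$. Take an orthonormal eigenbasis of $Q$. For an eigenvector $e$ with eigenvalue $s$, write $t=s-\frac12$ and $l=\ip e{Le}$. Its contribution to the first two terms of \eqref{eq:expand} is $\frac1n$ times
\begin{equation}\label{eq:eig}
s\big(\delta\lambda lt-g(s)t^2\big)\le\min\Big\{-\tfrac16st^2+O(\delta^2),\ \ \tfrac{\delta^2\lambda^2l^2}4\cdot\tfrac s{g(s)}\Big\}.
\end{equation}
The first bound gives $\frac1n\sum_est^2=O(\delta^2)$. Let $\chi=1$ if $s>\frac14$ and $\chi=0$ otherwise, and let $P$ be the corresponding spectral projection. Since $(s-\chi/2)^2\le4st^2$, we get $\|Q-\frac12P\|_\tau=O(\delta)$.

Next, $s/g(s)=\chi/(4a)+O(|s-\chi/2|)$ and $\frac1n\sum_e\chi l^2\le\tau(PLPL)$. The second bound in \eqref{eq:eig} therefore yields
\[
\Psi(Q)\le\delta^2\Big[\Big(\frac{\lambda^2}{16a}+\frac18\Big)\tau(PLPL)+\frac1{4a}\tau(NP)\Big]+O(\delta^3)=\frac{\delta^2}{4a}\tau(PLPL+NP)+O(\delta^3).
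\]

Conversely, for any projection $P$ take $Q=\frac12P+\frac{\delta\lambda}{4a}PLP$, which lies between $0$ and $\frac34I$. Up to $O(\delta^3)$, the first two terms of \eqref{eq:expand} are $-\frac{\delta^2\lambda^2}{16a}\tau(PLPL)$ and $\frac{\delta^2\lambda^2}{8a}\tau(PLPL)$. So the last display holds with equality. Hence both $\Psi_n$ and $\Psi_n^\circ$ equal $c(\omega_n+O(\alpha))$ with $c=\alpha^8/(4a)$, and we take $\alpha$ small enough.
\end{proof}

The converse uses two lemmas, proved in the Appendix. The first is a low-information decomposition of the kind studied in~\cite{Eldan,EAM,Austin}. We derive it from the optimality conditions of a rate-distortion problem.

\begin{lemma}\label{lem:dec}
Let $\phi$ be a random vector with finitely many values, and let $\kappa>0$. There is a finite random variable $T$ with $I(T;\phi)\le\kappa\E|\phi|^2$ such that, conditionally on each value of $T$, the vector $\xi=\phi-\E[\phi|T]$ and its covariance $\Sigma$ satisfy
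\begin{align}
\ln\E e^{\ip u\xi}&\le|u|^2/(2\kappa)&&\text{for all vectors }u,\label{eq:sg}\\
\ln\E e^{\ip\xi{K\xi}-\tr(K\Sigma)}&\le2\|K\|_F^2/\kappa^2&&\text{for all symmetric $K$ with }\|K\|\le\kappa/4.\label{eq:hw}
\end{align}
\end{lemma}

The second lemma bounds what one processor's description can achieve. Write $Q^+=Q\oplus I$ and
\[
\sD(X^n|V)=\E\,D(p_{X^n|V}\|\mu^n)=I(X^n;V)+D(p_{X^n}\|\mu^n).
\]
Let $Z^\circ\in\mathbb R^{2rn}$ consist of $n$ independent copies of the unquantized pair $(G,S)$. It has mean $0$ and covariance $I$.

\begin{lemma}\label{lem:side}
Let $(V,X^n)$ be finite, let $S_X$ be the spike part of $X^n$, and put $\phi=\E[X^n|V,S_X]$ and $d=\frac1nD(p_{X^n}\|\mu^n)$. Let $F$ be a smooth convex function on $\mathbb R^{2rn}$ with bounded Hessian. Suppose that $\Omega\succeq0$, $\beta\ge1$ and $0<\eta\le1$ satisfy, for all $z$,
\begin{equation}\label{eq:hyp}
|\nabla F(z)|\le\beta|z|,\qquad\|\nabla^2F(z)-\Omega\|_*\le\eta(n+|z|^2),\qquad\E F(Z^\circ)\le\tfrac12\tr\Omega+\eta n.
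\end{equation}
Then there is an $rn\times rn$ matrix $0\preceq Q\prec I$ such that
\[
\E F(\phi)\le\sD(X^n|V)+\tfrac12\tr(\Omega Q^+)+\tfrac12\ln\det(I-Q)+O\big(\sqrt\eta+\beta d^{1/4}\big)n.
\]
The implied constant depends only on $r$ and $\varepsilon$.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:conv}}]
Fix $\kappa\in(0,1)$ and let $\rho$ be small in terms of $\kappa$. The constants in $O(\cdot)$ depend only on $J,\varepsilon,C$, and those in $O_\kappa(\cdot)$ also on $\kappa$. We may assume that the score is non-negative. Closeness gives $\E_q\ip X{JY}=O(\rho)$, so $R=O(\rho^2)$. It also gives $D(q_X\|\mu)+D(q_Y\|\mu)=O(\rho^2)$.

In case (b), let $(U,V_1,V_2)$ be the auxiliary variables in \eqref{eq:ach} for $q^n$. In case (a) it suffices to treat achievable triplets. We then take $(U,V_1,V_2)=(M,W_1,W_2)$ in a long code, use \eqref{eq:key}, and suppress the $o(n)$ terms due to the total variation error. In both cases $X^n-(U,V_1)-(U,V_2)-Y^n$, and
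\begin{gather*}
I(V_1;V_2|U)\le nR,\qquad\sD(X^n|U)+\sD(Y^n|U)=O(\rho^2n),\\
\sD(X^n|U,V_1)\le nR_1+O(\rho^2n),\qquad\sD(Y^n|U,V_2)\le nR_2+O(\rho^2n).
\end{gather*}
Put $\phi=\E[X^n|U,V_1,S_X]$ and $\psi=\E[Y^n|U,V_2,S_Y]$. Their coordinates are $O(1)$. The Markov chain gives $\E\ip{X^n}{JY^n}=\E\ip\phi{J\psi}$ and $I(\phi;\psi|U)\le nR$.

\emph{Step 1: conditioning.} Apply Lemma~\ref{lem:dec} to $\phi$ for each value of $U$, generating $T$ from $(U,\phi)$ alone. Let $U'=(U,T)$. Replacing $U$ by $U'$ changes neither $\phi$, $\psi$ nor $\sD(Y^n|U,V_2)$, and it does not increase $I(\phi;\psi|U)$. Moreover $I(T;\phi|U)=O(\kappa n)$ and $I(T;Y^n|U)\le nR$. Hence
\begin{equation}\label{eq:small}
\sD(X^n|U')=O(\kappa n),\qquad\sD(Y^n|U')=O(\rho^2n),\qquad\sD(X^n|U',V_1)\le nR_1+O(\kappa n).
\end{equation}
Let $m=\E[X^n|U']$ and $\xi=\phi-m$. By Pinsker's inequality in each coordinate and superadditivity of divergence from a product law, $\E|m|^2=O(\kappa n)$ and $\E|\E[Y^n|U']|^2=O(\rho^2n)$. So $\E\ip m{J\psi}=O(\sqrt\kappa\rho n)$.

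For each value of $U'$ define the convex function
\[
F(z)=\rho^{-2}\ln\E\big[e^{\rho\ip\xi{Jz}}\,\big|\,U'\big].
\]
Applying \eqref{eq:DV} to the law of $\xi$ given $(U',\psi)$, we obtain
\begin{equation}\label{eq:first}
\rho^{-1}\E\ip{X^n}{JY^n}\le nR/\rho^2+\E F(\psi)+O(\sqrt\kappa\,n).
\end{equation}

\emph{Step 2: $F$ satisfies \eqref{eq:hyp}.} Fix the value of $U'$. Let $\nu$ be the law of $\xi$, $\Sigma$ its covariance, and $\Omega=J\Sigma J$. Let $\nu_z$ be proportional to $e^{\rho\ip\xi{Jz}}\nu$. By \eqref{eq:sg}, $0\le F(z)\le\|J\|^2|z|^2/(2\kappa)$. By convexity,
\[
D_z:=D(\nu_z\|\nu)=\rho^2\big(\ip z{\nabla F(z)}-F(z)\big)\le\rho^2F(2z)=O_\kappa(\rho^2|z|^2).
\]
Combine \eqref{eq:DV} with \eqref{eq:sg}, and with \eqref{eq:hw} for all $\|K\|\le\rho$. This gives
\[
|\E_{\nu_z}\xi|^2\le2D_z/\kappa,\qquad\|\E_{\nu_z}\xi\xi^{\mathsf T}-\Sigma\|_*\le D_z/\rho+O_\kappa(\rho n).
\]
Since $\nabla F(z)=\rho^{-1}J\E_{\nu_z}\xi$ and $\nabla^2F(z)=J\Cov_{\nu_z}(\xi)J$, the first two conditions in \eqref{eq:hyp} hold with $\beta=O_\kappa(1)$ and $\eta=O_\kappa(\rho)$.

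For the third, each coordinate of $Z^\circ$ has log-moment generating function $\frac{t^2}2(1+O(|t|))$ near $0$, and $J\xi$ has coordinates $O(1)$. Jensen's inequality and \eqref{eq:hw} give
\[
\E F(Z^\circ)\le\rho^{-2}\ln\E_\nu\exp\Big(\tfrac{\rho^2}2(1+O(\rho))|J\xi|^2\Big)\le\tfrac12\tr\Omega+O_\kappa(\rho n).
\]

\emph{Step 3: two uses of Lemma~\ref{lem:side}.} For each value of $U'$, apply the lemma to $(V_2,Y^n)$ and $F$, obtaining a matrix $Q_2$. Let $F_1(z)=\frac12\ip z{JQ_2^+Jz}$. Then
\[
\tfrac12\tr(\Omega Q_2^+)=\tfrac12\tr(\Sigma JQ_2^+J)\le\E[F_1(\phi)|U'].
\]
The function $F_1$ satisfies \eqref{eq:hyp} with the matrix $JQ_2^+J$, with $\eta=\kappa$, and with $\beta=O(1)$ independent of $\kappa$. Apply the lemma to $(V_1,X^n)$ and $F_1$, obtaining $Q_1$. Now average over $U'$, using \eqref{eq:small} and the concavity of $d^{1/4}$:
\[
\E F(\psi)\le nR_1+nR_2+\tfrac12\E\Big[\tr(Q_1^+JQ_2^+J)+\sum_{i=1}^2\ln\det(I-Q_i)\Big]+O(\kappa^{1/4}n)+O_\kappa(\sqrt\rho\,n).
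\]
Because $\Lambda\succ0$, the Cauchy--Schwarz inequality for the matrices $\Lambda^{1/2}Q_i\Lambda^{1/2}$ gives
\[
\tr(Q_1^+JQ_2^+J)=\tr(Q_1\Lambda Q_2\Lambda)+\tr(AQ_1)+\tr(AQ_2)\le\sum_{i=1}^2\tr\big(\tfrac12Q_i\Lambda Q_i\Lambda+AQ_i\big).
\]
So the bracket is at most $2n\Psi_n$. With \eqref{eq:first}, the score is at most $\Psi_n+O(\kappa^{1/4})+O_\kappa(\sqrt\rho)$. Choose $\kappa$ first and then $\rho$.
\end{proof}

Our block scheme does not produce independent pairs within a block. The next lemma, proved in the Appendix, converts it into a code for an i.i.d.\ target.

\begin{lemma}\label{lem:flat}
Let $X^n-V_1-V_2-Y^n$ be a Markov chain of finite random variables, with $\mc X=\mc Y$. Let $p$ be the law of $(X^n,Y^n)$, and let $q$ be the average of the laws of the pairs $(X_i,Y_i)$. Suppose that $q$ has full support and that, for some $\eta>0$ and all real functions $g$,
\begin{equation}\label{eq:var}
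\Var\sum_{i=1}^ng(X_i,Y_i)\le(1+\eta)\,n\Var_q(g).
\end{equation}
Then $(R,R_s,R_s)\in\mc R(q)$ provided that
\begin{align*}
nR&\ge\max\{I(V_1;V_2),\,D(p\|q^n),\,nI_q(X;Y)\},\\
nR_s&\ge\max\{I(X^n;V_1),\,I(Y^n;V_2)\}+nR+2n\eta\ln|\mc X|.
\end{align*}
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:ach}}]
The constants in $O(\cdot)$ depend only on $J$, and those in $O_\varepsilon(\cdot)$ also on $\varepsilon$. They come from the explicit estimates below and in the Appendix, so they can be computed. Let $Q$ attain $\Psi_n^\circ$ and put $\Gamma=\tau(Q\Lambda Q\Lambda)+2\tau(AQ)$.

Take independent spike vectors $S_X,S_Y$ and standard Gaussian vectors $\zeta_1,\zeta_2,N_1,N_2$ in $\mathbb R^{rn}$. Define
\begin{align*}
B_1&=\zeta_1+\rho Q^{1/2}A^{1/2}S_Y,&G_X&=Q^{1/2}B_1+(I-Q)^{1/2}N_1,\\
B_2&=\zeta_2+\rho Q^{1/2}\big(A^{1/2}S_X+\Lambda Q^{1/2}B_1\big),&G_Y&=Q^{1/2}B_2+(I-Q)^{1/2}N_2.
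\end{align*}
Let $V_1=(B_1,S_X)$ and $V_2=(B_2,S_Y)$. Obtain $X^n$ and $Y^n$ by quantizing $Z_X=(G_X,S_X)$ and $Z_Y=(G_Y,S_Y)$. Then $X^n-V_1-V_2-Y^n$. Define $p$ and $q$ as in Lemma~\ref{lem:flat}.

\emph{Communication.} At $\rho=0$ the variables $V_1,V_2$ are independent, and $Z_X,Z_Y$ are independent copies of $Z^\circ$. The law for $\rho>0$ arises by two conditional shifts of Gaussian means. By the chain rule, the divergence of the law of $(V_1,V_2)$ from its law at $\rho=0$ is $n(\frac12\rho^2\Gamma+O(\rho^4))$. This bounds both $I(V_1;V_2)$ and $D(p\|(\mu\times\mu)^n)$. The latter bounds $D(p\|q^n)$ and $nD(q\|\mu\times\mu)\ge nI_q(X;Y)$. So we can take $R=\frac12\rho^2\Gamma+O(\rho^4)$. By Pinsker's inequality $q$ is $O(\rho)$-close, and it has full support for small $\rho$.

\emph{Shared randomness.} Since $\E|G_X|^2=rn+O(\rho^2n)$,
\[
I(X^n;V_1)\le H(S_X)+h(G_X)-h(G_X|V_1)\le n\varepsilon-\tfrac12\ln\det(I-Q)+O(\rho^2n).
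\]
The same bound holds for $I(Y^n;V_2)$. In the Appendix we show that \eqref{eq:var} holds with $\eta=O_\varepsilon(\rho^{1/4})$. So we can take $R_s=-\frac12\tau(\ln(I-Q))+\varepsilon+O_\varepsilon(\rho^{1/4})$.

\emph{Correlation.} Direct computation gives $\E\ip{Z_X}{JZ_Y}=n\rho\Gamma+O(\rho^2n)$. At a uniformly random time $i$, let $\Delta=\ip{Z_{X,i}}{JZ_{Y,i}}-\ip{X_i}{JY_i}$. At $\rho=0$ this variable has mean $0$, variance at most $4\|J\|^2\varepsilon^2$, and exponential tails. The law of $(Z_{X,i},Z_{Y,i})$ has divergence at most $R$ from its law at $\rho=0$. Applying \eqref{eq:DV} to $\rho\Delta/\varepsilon$ gives $\E\Delta\le O(\varepsilon\rho)+O_\varepsilon(\rho^2)$. Hence
\[
\rho^{-1}\E_q\ip X{JY}\ge\Gamma-O(\varepsilon)-O_\varepsilon(\rho).
\]

Finally, we make $V_1,V_2$ finite by replacing $B_1,B_2$ with fine quantizations, both in $V_1,V_2$ and in the formulas for $G_X,G_Y$. This does not increase $I(V_1;V_2)$. Since $I-Q\succ0$, the conditional p.m.f.'s of the outputs are continuous in $B_1,B_2$. So for fixed $n$ the quantities $p$, $I(X^n;V_1)$ and $I(Y^n;V_2)$ converge as the quantization is refined, and all the estimates persist with slightly larger constants. Lemma~\ref{lem:flat} gives $(R,R_s,R_s)\in\mc R(q)$, with score at least
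\[
\Gamma-\tfrac12\Gamma+\tau(\ln(I-Q))-O(\varepsilon)-O_\varepsilon(\rho^{1/4})=\Psi_n^\circ-O(\varepsilon)-O_\varepsilon(\rho^{1/4}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{KPS18} G.~R. Kurri, V.~M. Prabhakaran, and A.~D. Sarwate, ``Coordination using individually shared randomness,'' in \emph{Proc. IEEE ISIT}, 2018, arXiv:1805.03193.
\bibitem{CPC10} P.~Cuff, H.~Permuter, and T.~Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Wyner} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, 1975.
\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{KPS21} G.~R. Kurri, V.~M. Prabhakaran, and A.~D. Sarwate, ``Coordination through shared randomness,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{MP} M.~A. Managoli and V.~M. Prabhakaran, ``Broadcast channel synthesis from shared randomness,'' arXiv:2405.05211, 2024.
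\bibitem{Korner} J.~K\"orner, ``The concept of single-letterization in information theory,'' in \emph{Open Problems in Communication and Computation}. Springer, 1987.
\bibitem{EPG} D.~Elkouss and D.~P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' \emph{Nature Commun.}, vol.~9, 2018.
\bibitem{Li} C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461, 2022.
\bibitem{Agarwal} M.~Agarwal, ``Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels,'' arXiv:1804.05977, 2018.
\bibitem{HLL} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen, ``$\mathrm{MIP}^*=\mathrm{RE}$,'' arXiv:2001.04383, 2020.
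\bibitem{EGK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{BCV} L.~Bowen, M.~Chapman, and T.~Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173.
\bibitem{MSSV} L.~Man\v{c}inska, P.~Spaas, T.~Spirig, and M.~Vernooij, ``Gap-preserving reductions and RE-completeness of independent set games,'' arXiv:2505.05253, 2025.
\bibitem{Eldan} R.~Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' \emph{Probab. Theory Relat. Fields}, vol.~176, 2020.
\bibitem{EAM} A.~El~Alaoui and A.~Montanari, ``An information-theoretic view of stochastic localization,'' arXiv:2109.00709, 2021.
\bibitem{Austin} T.~Austin, ``Measure concentration and the weak Pinsker property,'' arXiv:1705.00302, 2017.
\bibitem{Lehec} J.~Lehec, ``Representation formula for the entropy and functional inequalities,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~49, 2013.
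\bibitem{EM} R.~Eldan and D.~Mikulincer, ``Stability of the Shannon--Stam inequality via the F\"ollmer process,'' \emph{Probab. Theory Relat. Fields}, vol.~177, 2020.
\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{Marton} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, 1986.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\end{thebibliography}

\appendix

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:dec}}]
For a vector $m$ and a symmetric matrix $B$ with $\|B\|\le2/\kappa$, put
\[
\theta_{m,B}(x)=-\ip{x-m}{(I-\tfrac\kappa4B)(x-m)}-\tfrac\kappa8\|B\|_F^2\le0.
\]
Restricted to the support of $\phi$, the functions $e^{\kappa\theta_{m,B}}$ together with $0$ form a compact set. Let $Z$ maximize $\E\ln Z(\phi)$ over its convex hull. Then $Z=\sum_t\lambda_te^{\kappa\theta_t}$ is a finite mixture with $\sum_t\lambda_t=1$. By optimality, $\E[e^{\kappa\theta(\phi)}/Z(\phi)]\le1$ for every $\theta$ in the family, with equality for the $\theta_t$.

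Define $p(t|\phi)=\lambda_te^{\kappa\theta_t(\phi)}/Z(\phi)$, so that $p(t)=\lambda_t$. Comparison with $\theta_{0,0}$ gives
\[
I(T;\phi)=\kappa\E\theta_T(\phi)-\E\ln Z(\phi)\le\kappa\E|\phi|^2.
\]
Condition on $T=t$, and write $\theta_t=\theta_{m,B}$ and $\xi=\phi-m$. The optimality condition becomes
\[
\E e^{\kappa(\theta(\phi)-\theta_t(\phi))}\le1\quad\text{for all }\theta.
\]

Let $B'=I-\frac\kappa4B\succeq\frac12I$. Taking $\theta=\theta_{m+y,B}$ with $u=2\kappa B'y$ gives $\ln\E e^{\ip u\xi}\le\ip u{B'^{-1}u}/(4\kappa)$. This implies \eqref{eq:sg}. In particular $\E\xi=0$ and $\Sigma\preceq I/\kappa$.

Taking $\theta=\theta_{m,B+\Delta}$ gives
\[
\ln\E\exp\Big(\tfrac{\kappa^2}4\big(\ip\xi{\Delta\xi}-\tr(B\Delta)\big)\Big)\le\tfrac{\kappa^2}8\|\Delta\|_F^2.
\]
For $\Delta=\Sigma-B$, Jensen's inequality shows that $\Delta=0$, so $B=\Sigma$. Every $\|\Delta\|\le1/\kappa$ is then allowed, and $K=\kappa^2\Delta/4$ gives \eqref{eq:hw}.
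\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:side}}]
We first prove an entropy inequality by the stochastic method of~\cite{Lehec,EM}. Let $G\in\mathbb R^k$ have a bounded density and all moments. Let $\Phi$ be smooth with bounded Hessian. Suppose that $\nabla^2\Phi\succeq\sigma I$ and $\bar\Omega\succeq\sigma I$ for some $\sigma>0$, and that $\|\nabla^2\Phi(y)-\bar\Omega\|_*\le\eta(n'+|y|^2)$ for all $y$. We claim that
\begin{equation}\label{eq:ent}
\Phi(\E G)\le\E\Phi(G)-h(G)-\tfrac12\ln\det\frac{\bar\Omega}{2\pi}+\frac\eta{2\sigma}\big(n'+\E|G|^2\big).
\end{equation}

Observe $O_t=tG+B_t$, where $B_t$ is an independent Brownian motion. Let $m_t$ and $C_t$ be the conditional mean and covariance of $G$, and let $e(t)=\E\tr C_t$. We use three standard facts~\cite{EAM,GSV}:
\[
dm_t=C_t\,d\tilde B_t,\qquad e'(t)=-\E\tr C_t^2,\qquad I(G;O_u)=\tfrac12\int_0^ue(t)\,dt,
\]
where $\tilde B$ is a Brownian motion. The Gaussian maximum entropy bound gives $h(G|O_u)\le\frac k2\ln\frac{2\pi}u+\frac u2e(u)$. Since $ue(u)=\int_0^u(e+te')\,dt$, we get
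\[
h(G)\le\tfrac k2\ln\tfrac{2\pi}u+\tfrac12\int_0^u\E\tr(2C_t-tC_t^2)\,dt.
\]
Put $\Omega_t=\nabla^2\Phi(m_t)$. By convexity and It\^o's formula,
\[
\E\Phi(G)-\Phi(\E G)\ge\E\Phi(m_u)-\Phi(m_0)=\tfrac12\int_0^u\E\tr(\Omega_tC_t^2)\,dt.
\]
Subtract, and use $\tr(2C-KC^2)\le\tr K^{-1}$ for $K\succ0$ and symmetric $C$:
\[
h(G)-\E\Phi(G)+\Phi(\E G)\le\tfrac k2\ln\tfrac{2\pi}u+\tfrac12\int_0^u\E\tr(\Omega_t+tI)^{-1}dt.
\]
Replacing $\Omega_t$ by $\bar\Omega$ changes the trace by at most $\|\Omega_t-\bar\Omega\|_*/(\sigma+t)^2$, and $\E|m_t|^2\le\E|G|^2$. Integrating and letting $u\to\infty$ proves \eqref{eq:ent}.

We turn to the lemma. Form $Z=(G_X,S_X)$ from $X^n$ by drawing each Gaussian coordinate independently from the standard normal law conditioned on its cell. Then $\E[Z|X^n]=X^n$ and $\E[|Z|^2|X^n]=O(n)$. With $\mc N$ the standard Gaussian law, the chain rule gives $\E D(p_{G_X|V,S_X}\|\mc N)\le\sD(X^n|V)$.

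Let $\Omega_0$ be the upper left $rn\times rn$ block of $\Omega$, and put
\[
\Omega_1=\max(\Omega_0,I),\qquad Q=I-\Omega_1^{-1},\qquad\bar\Omega=\Omega_1+\sqrt\eta I,\qquad B=\bar\Omega-\Omega_0.
\]
Then $\sqrt\eta I\preceq B\preceq2I$. Given $(V,S_X)$, apply \eqref{eq:ent} to $\Phi(y)=F(y,S_X)+\frac12\ip y{By}$, with $\sigma=\sqrt\eta$ and $n'=n+|S_X|^2$. Drop the non-negative quadratic term on the left. Use $-h(G)=D(p_G\|\mc N)-\frac12\E|G|^2-\frac{rn}2\ln2\pi$ and average:
\[
\E F(\phi)\le\E\big[F(Z)+\tfrac12\ip{G_X}{(B-I)G_X}\big]+\sD(X^n|V)-\tfrac12\ln\det\bar\Omega+O(\sqrt\eta\,n).
\]

By Marton's inequality~\cite{Marton}, $X^n$ can be coupled with a sample from $\mu^n$ at expected Hamming distance at most $n\sqrt{d/2}$. Use the same Gaussian values wherever the symbols agree. This couples $Z$ and $Z^\circ$ with $\E|Z-Z^\circ|^2=O(n\sqrt d)$. The function in brackets has gradient of norm $O(\beta|z|)$, so replacing $Z$ by $Z^\circ$ costs $O(\beta d^{1/4}n)$. After this replacement its mean is at most $\frac12\tr\Omega+\frac12\tr(B-I)+\eta n$. Finally, $\Omega_1-I=\Omega_0Q$ gives
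\[
\tr\Omega+\tr(B-I)=\tr(\Omega Q^+)+\sqrt\eta\,rn,
\]
and $-\ln\det\bar\Omega\le\ln\det(I-Q)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:flat}}]
The \emph{counts} of a sequence of pairs are the numbers of occurrences of the elements of $\mc X\times\mc Y$. We omit one coordinate, so that the covariance $\Sigma_q$ of the counts of a single $q$-distributed pair is positive definite.

\emph{Step 1: a nearly i.i.d.\ block with small fluctuations.} Take $m$ independent copies of the chain. Append $k_1=\lceil2\eta nm\rceil$ pairs in uniformly random order, with counts that have mean $k_1q$ and differ from it by at most $1$ in each coordinate. Such counts are obtained by adding a common uniform shift to the partial sums of $k_1q$ and rounding down. Permute all $k=nm+k_1$ pairs by a uniform permutation $U$, and call the resulting law $p'$. Let $U_1$ consist of the copies of $V_1$ and the appended $X$'s, and define $U_2$ likewise. Then $X^k-(U,U_1)-(U,U_2)-Y^k$.

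The law $p'$ is exchangeable with marginals $q$. Let $k\Sigma'$ be the covariance of its counts. By \eqref{eq:var}, $k\Sigma'\preceq(1+\eta)nm\Sigma_q+O(1)I$, so $\Sigma'\prec\Sigma_q$ for large $m$.

Given its type, the block is uniform on a type class, and the type concentrates at $q$. So $H(p')=kH(q)-o(m)$, that is, $D(p'\|q^k)=o(m)$. In the same way, the appended pairs have entropy $k_1H(q)-o(m)$. It follows that
\begin{align*}
I(X^k,Y^k;U)&\le mD(p\|q^n)+o(m)\le kR+o(m),\\
I(U_1;U_2|U)&\le mI(V_1;V_2)+k_1I_q(X;Y)+o(m)\le kR+o(m),\\
I(X^k;U_1|U)&\le mI(X^n;V_1)+k_1\ln|\mc X|\le k(R_s-R)+o(m),
\end{align*}
and the last bound also holds for $I(Y^k;U_2|U)$. For any chain as in \eqref{eq:ach},
\begin{align*}
I(X,Y;U,U_1)&\le I(X,Y;U)+I(X;U_1|U)+I(U_1;U_2|U),\\
I(X,Y;U,U_1,U_2)&\le I(X,Y;U)+I(X;U_1|U)+I(Y;U_2|U),
\end{align*}
and symmetrically for $U_2$. Hence $k(R,R_s,R_s)+o(m)$ lies in $\Rach(p')\subseteq\mc R(p')$.

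\emph{Step 2: matching the counts.} Fix a large $m$ and a small $\beta>0$. Use a code for $p'$ to produce $l$ blocks, where $l\to\infty$. Its total variation error vanishes, so we may treat the blocks as exactly i.i.d. The coordinator appends $N_2=\lfloor\beta kl\rfloor$ pairs, which it sends explicitly at an extra rate $O(\beta)$. Let $N=kl+N_2$. The coordinator draws the counts of these pairs independently of the blocks, by rounding a Gaussian vector with mean $N_2q$ and covariance $N\Sigma_q-kl\Sigma'\succ0$. These are valid counts with probability tending to $1$.

The counts of the $l$ blocks, centered and divided by $\sqrt N$, converge weakly to a Gaussian. The scaled p.m.f.\ of the rounded Gaussian converges uniformly to a bounded continuous density. So the scaled p.m.f.\ of the total counts converges pointwise to the Gaussian density with covariance $\Sigma_q$. The multinomial law with parameters $(N,q)$ has the same local limit. By Scheff\'e's lemma the two laws are within $o(1)$ in total variation. After a uniform permutation $\sigma$ of the $N$ positions, the output law $\bar p$ is exchangeable. It is therefore within $o(1)$ of $q^N$.

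\emph{Step 3: sending the permutation.} We use the soft covering lemma~\cite[Section VII]{Cuff}. If $\sigma$ is instead chosen uniformly from a random list of $L$ independent permutations, then for every $t$ the expected total variation error is at most
\[
\Pr\Big\{\ln\frac{p(z|\sigma)}{\bar p(z)}>t\Big\}+\tfrac12\sqrt{e^t/L},
\]
where $z$ is the output. Now $\ln(p(z|\sigma)/q^N(z))$ is at most $N_2\ln(1/\min q)$ plus the sum of $\ln(p'/q^k)$ over the $l$ blocks. By Markov's inequality, $\ln(q^N(z)/\bar p(z))\le\beta N$ except with probability $e^{-\beta N}$. So, by the law of large numbers, some fixed list of rate $\frac1kD(p'\|q^k)+O(\beta)$ has vanishing error. The coordinator sends an index into this list.

Other block lengths are handled by discarding a bounded number of symbols. Letting $\beta\to0$ and $m\to\infty$ completes the proof.
\end{proof}

\noindent\textbf{Explanation for \eqref{eq:var} in the proof of Proposition~\ref{prop:ach}.}
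Here all constants may depend on $J$ and $\varepsilon$. Stack $G=(G_X,G_Y)$ and $S=(S_X,S_Y)$. By construction $G=G'+\rho K_1S$, where $\|K_1\|=O(1)$, and $G'$ is a centered Gaussian vector independent of $S$ with $\|\Cov(G')-I\|=O(\rho)$. For a suitable constant $C$ we may therefore write
\[
G=\sqrt{1-C\rho}\,N+\Xi,\qquad\Xi=\sqrt\rho\,K_2N'+\rho K_1S,
\]
where $N,N'$ are independent standard Gaussian vectors and $\|K_2\|=O(1)$. Let $\Xi_i$ and $S_i$ be the coordinates that belong to time $i$, so that $\E|\Xi_i|^2=O(\rho)$. Let $(X_i^0,Y_i^0)$ be the symbols obtained when $\Xi$ is replaced by $0$. They are i.i.d., and their law is within $O(\rho)$ of $q$.

It suffices to treat $g$ with minimum $0$ and maximum $1$. Put $\Delta_i=g(X_i,Y_i)-g(X_i^0,Y_i^0)$. Given $(N',S)$, the $\Delta_i$ are independent, and $\Delta_i\ne0$ with probability $O(|\Xi_i|)$. So the expected conditional variance of $\sum_i\Delta_i$ is $O(\sqrt\rho\,n)$.

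The conditional mean is $\Phi=\sum_i\bar g(\Xi_i,S_i)$, where $\bar g(0,\cdot)=0$. Because of the smoothing by $N$, the first and second derivatives of $\bar g$ in its first argument are $O(1)$. Let $\nabla$ be the gradient of $\Phi$ in $\Xi$, so that $|\nabla|^2=O(n)$. The Gaussian Poincar\'e inequality~\cite[Chapter 3]{BLM} gives $\E\Var(\Phi|S)=O(\rho n)$.

By Taylor's formula, resampling coordinate $j$ of $S$, which belongs to time $i$, changes $\Phi$ by $O(\rho|(K_1^{\mathsf T}\nabla)_j|+\rho+|\Xi_i|)$. The Efron--Stein inequality~\cite[Chapter 3]{BLM} then gives $\Var\E[\Phi|S]=O(\rho n)$. Altogether $\Var\sum_i\Delta_i=O(\sqrt\rho\,n)$. By the triangle inequality for standard deviations,
\[
\Var\sum_ig(X_i,Y_i)\le n\big(\Var_q(g)+O(\rho^{1/4})\big).
\]
Since $\Var_q(g)\ge\frac12\min q$, which is bounded below for small $\rho$, this is \eqref{eq:var} with $\eta=O_\varepsilon(\rho^{1/4})$.

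\end{document}
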